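\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{propdef}[theorem]{Proposition-Definition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\ZZ{\mathbb Z}\def\QQ{\mathbb Q}\def\CC{\mathbb C}
\def\LL{\mathbb L}\def\AA{\mathbb A}\def\PP{\mathbb P}
\def\E{\mathcal E_{st}}\def\N{\mathscr N}\def\V{\mathscr V}
\def\J{\mathscr J}\def\OO{\mathscr O}\def\g{\mathfrak g}\def\p{\mathfrak p}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\trop}{trop}
\DeclareMathOperator{\Nil}{Nil}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ini}{in}
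\DeclareMathOperator{\Vol}{Vol}

\title{Stringy invariants for varieties\\ with a reductive group action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We express the stringy motivic volume of any log terminal variety with an action of a connected reductive group as a sum over lattice points in cones of invariant valuations. This removes the hypotheses ``horospherical'' and ``complexity one'' from a theorem of Langlois, Pech and Raibaut.
\end{abstract}

\section{Introduction}

Stringy invariants are defined through a resolution of singularities, and closed formulas for them are rare. A large group action can turn them into sums over lattice points. This was shown by Batyrev for toric varieties \cite{Ba}, by Batyrev and Moreau for horospherical embeddings \cite{BM1}, and by Langlois, Pech and Raibaut for horospherical varieties of complexity one \cite{LPR}. In \cite[\S1.5]{BM2}, Batyrev and Moreau treat wonderful varieties and announce a formula for all $\QQ$-Gorenstein spherical embeddings, of which we know no published proof.

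The present paper gives such a formula for every log terminal variety with a reductive group action, whatever its complexity and its stabilizers. We also compute the coefficients when the orbits are spherical (Theorem~\ref{t:spherical}), and obtain candidate poles and a volume formula for the stringy Euler characteristic in a wide range of cases (Corollary~\ref{c:rational}).

The ground field is $\CC$. We fix a connected reductive group $G$ with Lie algebra $\g$ and a Borel subgroup $B$. The \emph{complexity} of a $G$-variety is the codimension of a general $B$-orbit. Log terminal varieties are understood to be normal and $\QQ$-Gorenstein. We write $\E(X)$ for the stringy motivic volume and $\LL$ for the class of $\AA^1$.

Let us recall the main theorem of \cite{LPR}. Suppose that $X$ is log terminal and equivariantly birational to $C\times G/H$, with $C$ a smooth projective curve and $H$ horospherical. Then, for a small enough open subset $\Gamma\subset C$,
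\begin{equation}\label{e:LPR}
\E(X)=[G/H]\sum_{(y,\nu,\ell)}[X_\ell]\,\LL^{\omega_X(y,\nu,\ell)},\qquad X_0=\Gamma,\quad X_\ell=\CC^*\ \ (\ell\geq1).
\end{equation}
The triples are the lattice points of the colored divisorial fan of $X$ with $\ell=0$ or $y\notin\Gamma$, and $\omega_X$ is piecewise linear. The proof reduces to a torus action by parabolic induction.

This reduction is not available in general. What remains is the local structure theorem, which provides a $B$-stable open subset $P_u\times T\times\Gamma$ of $X$. Here $P_u$ is the unipotent radical of a parabolic subgroup, $T$ is a torus with cocharacter lattice $N$, and $\dim\Gamma$ is the complexity. We embed $\Gamma$ in a smooth model $Y$ with normal crossings boundary $\bigcup D_j$, and consider the set $\N$ of pairs $\xi=(\nu,\ell)$, where $\nu\in N$ and $\ell=(\ell_j)$ records contact orders with the $D_j$. Everything is then read off from the expansion, on this open subset, of the vector fields of $\g$.

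Three new features appear. First, the points of $\N$ which come from invariant valuations are cut out by linear inequalities, one for each term of the expansion. They define a cone complex $\V$. Second, the factor $[G/H]$ in \eqref{e:LPR} is replaced by the class of a smooth $G$-variety $X_\xi$, possibly disconnected, on which $\g$ acts by the initial forms of its vector fields. Third, $G$ may move the points of $\Gamma$. The resulting vector fields on $Y$ can have nilpotent zeros, where the inequalities may fail. We remove these zeros by a possibly infinite sequence of blow-ups and call the result an \emph{adapted model}.

All these data are birational. The variety $X$ itself only contributes a subset $|X|\subset\V$ and a piecewise linear function $\omega_X$ on it. Our main result is the following.

\begin{theorem}\label{t:main}
Let $X$ be a log terminal $G$-variety. Let $P_u\times T\times\Gamma$ be a product chart (Definition~\ref{d:chart}) such that $\Gamma$ contains no special point (Definition~\ref{d:special}), and let $Y$ be an adapted model of $\Gamma$ (Definition~\ref{d:adapted}). Such data always exist, and
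\begin{equation}\label{e:main}
\E(X)=\sum_{\xi\in|X|\cap\N}[X_\xi]\,\LL^{\omega_X(\xi)} .
\end{equation}
The coefficient $[X_\xi]$ is constant on the relative interior of each face of $\V$. Moreover:
\begin{enumerate}
\item[(i)] If $X$ has complexity at most two, or if its general orbits have complexity at most one, the data can be chosen with $Y$ projective. Then $\V$ has finitely many faces.
\item[(ii)] If $X$ is equivariantly birational to $\Gamma\times G/H$ with $H$ spherical, one may take for $Y$ any smooth projective compactification of $\Gamma$ with simple normal crossings boundary, and
\[
[X_{(\nu,\ell)}]=[G/H_\nu]\,[D_J^\circ]\,(\LL-1)^{|J|}.
\]
Here $J=\{j\mid\ell_j>0\}$, $D_J^\circ$ is the corresponding stratum of $Y$, and $H_\nu$ is the satellite of $H$ attached to $\nu$ in \cite{BM2}.
\end{enumerate}
\end{theorem}

Formula \eqref{e:LPR} is the case of (ii) where $H$ is horospherical and $\Gamma$ is a curve. When $\Gamma$ is a point, (ii) covers all spherical embeddings. Outside case (i), our model $Y$ may be only locally of finite type. We do not know whether a projective one always exists, and \eqref{e:main} does not depend on this question.

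The paper is organized as follows. The second section recalls stringy invariants. In the third, we introduce adapted models and the complex $\V$. It plays the role of the valuation cones in the hyperspace of Knop \cite{Kn1} and Timashev \cite[\S\S16, 20]{Ti}. In the fourth section, we attach smooth $G$-varieties to fans in $\V$ and define the $X_\xi$. The construction combines toroidal embeddings \cite{KKMS}, as used for torus actions in \cite{LS}, with a criterion of Luna and Vust \cite{LV}. The fifth section proves \eqref{e:main}. The last one deals with spherical orbits and with complexity one, and contains examples.

\section{Log discrepancies and motivic volumes}

We abbreviate ``simple normal crossings'' to snc. A \emph{divisorial valuation} is a valuation $v=e\ord_E$, where $e\geq1$ is an integer and $E$ is a prime divisor on a normal model. If $E$ lies on a smooth variety $X'$ with a birational morphism to a log terminal variety $X$, the \emph{log discrepancy} of $v$ is $A_X(v)=e(1+\ord_EK_{X'/X})>0$.

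Let $X'$ be smooth and $\Delta=\sum_i(a_i-1)E_i$, where $\sum E_i$ is snc and $a_i\in\frac1n\ZZ_{>0}$. The smooth divisors $E_i$ may be disconnected. Writing $E_I^\circ=\bigcap_{i\in I}E_i\setminus\bigcup_{i\notin I}E_i$, put
\begin{equation}\label{e:batyrev}
\mathcal E(X',\Delta)=\sum_I[E_I^\circ]\prod_{i\in I}\frac{\LL-1}{\LL^{a_i}-1}.
\end{equation}
This lies in the completion, for the dimension filtration, of the Grothendieck ring of varieties with $\LL^{\pm1/n}$ adjoined. The summand indexed by $I$ has dimension at most $\dim X'-\sum_{i\in I}a_i$.

The sum \eqref{e:batyrev} is the motivic integral of $\LL^{-\ord_\Delta}$. By the change of variables formula \cite{Ba,DL}, it equals $\mathcal E(X'',\pi^*\Delta+K_{X''/X'})$ for any log resolution $\pi:X''\to X'$ of $(X',\Delta)$. By definition, $\E(X)=\mathcal E(X',K_{X'/X})$ for a log resolution $X'\to X$. The Hodge--Deligne realization gives the stringy $E$-function, and its limit at $(1,1)$ is the stringy Euler characteristic $e_{st}(X)$.

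\begin{lemma}\label{l:compare}
Let $X$ be log terminal and let $X_1$ be a smooth complete variety birational to $X$. There is $C>0$ such that $A_{X_1}(v)\leq C\,A_X(v)$ for every divisorial valuation $v$ with a center on $X$.
\end{lemma}

\begin{proof}
Take a resolution $X'\to X$ which maps to $X_1$, with an snc divisor $E=\sum E_i$ supporting $K_{X'/X}$ and $K_{X'/X_1}$. Then $A_{X'}(v)-v(E)\geq0$ and
\[
A_X(v)=A_{X'}(v)-v(E)+\sum_iA_X(E_i)\,v(E_i).
\]
The same identity holds for $X_1$. Take for $C$ the maximum of $1$ and the ratios $A_{X_1}(E_i)/A_X(E_i)$.
\end{proof}

\section{Reductive group actions}

In this section and the next, $X$ is a normal $G$-variety of dimension $d$ and complexity $c$, with function field $K$. An \emph{invariant valuation} is a divisorial valuation $e\ord_E$ of $K$, with $E$ a $G$-stable prime divisor on a normal $G$-model of $X$. The vector fields of $\g$ are tangent to $E$, so an invariant valuation satisfies
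\begin{equation}\label{e:deriv}
v(\eta f)\geq v(f)\qquad(\eta\in\g,\ f\in K).
\end{equation}

\subsection{Product charts}

\begin{definition}\label{d:chart}
A \emph{product chart} consists of a parabolic subgroup $P=P_uL\supset B$, a torus quotient $T$ of the Levi subgroup $L$, and a $P$-stable open subset $X^\circ\simeq P_u\times T\times\Gamma$ of $X$, with $\Gamma$ smooth and quasi-projective. Here $P_u$ acts by translation on the first factor, and $L$ acts by conjugation on $P_u$ and by translation on $T$. We require that invariant valuations be non-negative on $\CC[P_u]$.
\end{definition}

Product charts exist by the local structure theorem, see \cite[\S2]{Kn2} or \cite[\S4]{Ti}. Let us check the last requirement. In Knop's version, $\CC[P_u]$ is generated by the functions $\eta s/s$ with $\eta\in\g$, where $s$ is a $B$-eigensection of a line bundle on the smooth locus, linearized for a finite cover of $G$. For an invariant valuation $v$, the map $g\mapsto v(gs/s)$ is a homomorphism to $\ZZ$. It takes finitely many values, because the functions $gs/s$ span a finite-dimensional space. Hence it vanishes. This space contains $\eta s/s$, so $v(\eta s/s)\geq0$.

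We fix a product chart. Then $K^B=\CC(\Gamma)$, and we are free to shrink $\Gamma$. Let $M$ and $N$ be the character and cocharacter lattices of $T$, let $\chi_1,\dots,\chi_r$ be a basis of characters, and let $u=(u_i)$ be coordinates on the affine space $P_u$.

\begin{lemma}\label{l:gauss}
Let $v$ be an invariant valuation and $p=\sum_{a,m}u^a\chi^mf_{a,m}$ a finite sum with $f_{a,m}\in\CC(\Gamma)$. Then $v(p)=\min_{a,m}v(\chi^mf_{a,m})$.
\end{lemma}

\begin{proof}
The inequality $\geq$ follows from $v(u_i)\geq0$. Each $\partial/\partial u_i$ is a $\CC[u]$-linear combination of vector fields of $\operatorname{Lie}P_u$, so it does not decrease $v$, by \eqref{e:deriv}. By Taylor's formula, the coefficient $p_a=\sum_m\chi^mf_{a,m}$ of $u^a$ is a $\CC[u]$-linear combination of iterated $u$-derivatives of $p$. Thus $v(p_a)\geq v(p)$. Finally, $\operatorname{Lie}L$ acts on the summands of $p_a$ with distinct weights. So each summand is a linear combination of iterated derivatives of $p_a$, and \eqref{e:deriv} applies again.
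\end{proof}

Fix a basis of $\g$. On $X^\circ$, each of its elements has a unique finite expansion
\begin{equation}\label{e:terms}
\eta=\sum_{a,m}u^a\chi^m\Big(\sum_if_{a,m,i}\frac{\partial}{\partial u_i}+\sum_ig_{a,m,i}\,\chi_i\frac{\partial}{\partial\chi_i}+\zeta_{a,m}\Big),
\end{equation}
with functions $f_{a,m,i},g_{a,m,i}$ and vector fields $\zeta_{a,m}$ on $\Gamma$. We call \emph{terms} the nonzero summands obtained by multiplying out. A term has a \emph{weight} $m\in M$ and a \emph{coefficient}, which is a function or a vector field on $\Gamma$. Shrinking $\Gamma$, we assume from now on that the coefficients vanish nowhere.

\subsection{Adapted models}

Let $Y\supset\Gamma$ be smooth, with $Y\setminus\Gamma=D=\bigcup_jD_j$ an snc divisor. We write $x_j$ for a local equation of the component $D_j$. A unit $f$ of $\Gamma$ is locally $x^bf_0$, where $f_0$ is a unit and $b_j=\ord_jf$ is the order along $D_j$.

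For a vector field coefficient $\zeta$, let $\ord_j\zeta$ be its order along $D_j$ as a rational section of $T_Y(-\log D)$. Locally $\zeta=x^b\zeta_0$ with $b_j=\ord_j\zeta$, where $\zeta_0$ is a regular section of $T_Y(-\log D)$ whose zeros have codimension at least two.

A closed point $y$ is \emph{nilpotent} if one of the $\zeta_0$ vanishes at $y$ as an ordinary vector field and acts nilpotently on $\mathfrak m_y/\mathfrak m_y^2$. In that case the eigenvalues $(\zeta_0x_j/x_j)(y)$ are zero, so $\zeta_0$ also vanishes at $y$ as a section of $T_Y(-\log D)$. Hence the nilpotent points form a closed subset $\Nil(Y)\subset D$, of codimension at least two in $Y$.

\begin{definition}\label{d:adapted}
Let $Y_0$ be a smooth projective snc compactification of $\Gamma$. Given $Y_k$, let $Y_{k+1}\to Y_k$ be a morphism of such compactifications which is an isomorphism over $Y_k'=Y_k\setminus\Nil(Y_k)$, and for which the preimage of $\Nil(Y_k)$ is a divisor. Then $Y_k'$ is open in $Y_{k+1}'$. The increasing union $Y=\bigcup_kY_k'$ is called an \emph{adapted model} of $\Gamma$.
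\end{definition}

Such sequences exist by Hironaka's principalization theorem. The scheme $Y$ is smooth, separated and locally of finite type, and it has no nilpotent point. If $\Nil(Y_k)=\emptyset$ for some $k$, then $Y=Y_k$ is projective. We let $\J$ index the components of $D=Y\setminus\Gamma$, and $\J_k\subset\J$ those which appear on $Y_k$. Thus $Y\setminus Y_k'=\bigcup_{j\notin\J_k}D_j$.

\begin{proposition}\label{p:finite}
If $c\leq1$, or if the general orbits of $X$ are spherical, every smooth projective snc compactification of $\Gamma$ is adapted. If $c=2$, or if the general orbits have complexity one, there is a projective adapted model after shrinking $\Gamma$.
\end{proposition}

\begin{proof}
For $c\leq1$ there are no points of codimension two. In general, the vector field coefficients annihilate $K^G\subset\CC(\Gamma)$, and the transcendence degree of $\CC(\Gamma)$ over $K^G$ is the complexity of a general orbit. If it is zero, there is no vector field coefficient.

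Suppose that it is one. We apply the weak toroidalization theorem \cite[Theorem 1.1]{ADK}. After shrinking $\Gamma$, it gives a smooth projective snc compactification $Y$ and a toroidal morphism $\pi:(Y,D)\to(S,D_S)$ to a smooth snc model of $K^G$. The map $T_Y(-\log D)\to\pi^*T_S(-\log D_S)$ is then surjective, and its kernel is a line subbundle. Each $\zeta_0$ is a section of this line bundle without zeros in codimension one. So it has no zeros.

Suppose that $c=2$, and consider one coefficient $\zeta$. We use Seidenberg's theorem relative to a divisor \cite{Se,CCD}. After finitely many blow-ups of boundary points, the singularities of the foliation defined by $\zeta$ have non-nilpotent linear part, and the non-invariant boundary components are pairwise disjoint and everywhere transverse to the foliation. Along such a component $\{x=0\}$, the field $\zeta_0$ is a unit times $x\partial_x$ in suitable analytic coordinates. Elsewhere it generates the foliation. Thus $\zeta$ has no nilpotent point.

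This property survives the blow-up of any boundary point $y$. If $\zeta_0$ vanishes at $y$ with eigenvalues $(\alpha,\beta)\neq(0,0)$, it lifts, and its new zeros have eigenvalues $(\alpha,\beta-\alpha)$ or $(\beta,\alpha-\beta)$. Otherwise $\zeta_0=\partial_z$ and $D=\{x=0\}$ in suitable coordinates. The new $\zeta_0$ is then $\partial_{z'}$ in the chart $z=xz'$, and $z\partial_z-x'\partial_{x'}$ in the chart $x=x'z$. We can therefore treat the finitely many coefficients one after another.
\end{proof}

\subsection{The valuation complex}

Fix an adapted model $Y$. We only consider subsets $J\subset\J$ whose stratum $D_J^\circ$ is non-empty. Note that $D_\emptyset^\circ=\Gamma$. Inside $N_\QQ\oplus\QQ^{(\J)}$, put
\[
\N_\QQ=\bigcup_JN_\QQ\times\QQ_{\geq0}^J,\qquad \N=\bigcup_JN\times\ZZ_{\geq0}^J .
\]

\begin{definition}
A term $t$ with weight $m$ and coefficient $\kappa$ defines the linear form
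\[
\lambda_t(\nu,\ell)=\langle m,\nu\rangle+\sum_j\ell_j\ord_j\kappa .
\]
Let $\V_J\subset N_\QQ\times\QQ_{\geq0}^J$ be the polyhedral cone where all the $\lambda_t$ are non-negative. The \emph{valuation complex} is $\V=\bigcup_J\V_J$. Its \emph{faces} are the faces of the cones $\V_J$.
\end{definition}

We say that an invariant valuation $v$ \emph{lies over $Y$} if its restriction to $\CC(\Gamma)$ has a center on $Y$, possibly the generic point. We then define $\trop v=(\nu,\ell)\in\N$ by $\langle m,\nu\rangle=v(\chi^m)$ and $\ell_j=v(D_j)$.

The next lemma is the only place where the absence of nilpotent points is used. It is a form of the fact that non-nilpotent vector fields are log canonical, see \cite{MP}.

\begin{lemma}\label{l:trop}
If $v$ is an invariant valuation lying over $Y$, then $\trop v\in\V$.
\end{lemma}

\begin{proof}
Put $\xi=\trop v$. Apply \eqref{e:deriv} and Lemma~\ref{l:gauss} to $\eta u_i$ and to $\eta\chi_i/\chi_i$. This gives $\lambda_t(\xi)\geq0$ for every term whose coefficient is a function.

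Let $t$ have a vector field coefficient $\zeta$, let $y\in Y$ be the center of $v$, and write $\zeta=x^b\zeta_0$ near $y$. The same argument applied to $\eta f$ gives $\lambda_t(\xi)+v(\zeta_0f)\geq v(f)$ for all $f\in\CC(\Gamma)$. Suppose that $\lambda_t(\xi)<0$. Then $v(\zeta_0^kf)\geq k$ for all $f\in\OO_{Y,y}$ and $k\geq0$. In particular $\zeta_0$ maps $\OO_{Y,y}$ into its maximal ideal $\p$, and so acts on $\p/\p^2$ linearly over the residue field.

The valuation $v$ is bounded on $\p\setminus\p^2$. Indeed, $v$ has a center above $y$ on the birational model $\PP^{d-c}\times Y$ of $X$. An element $h\in\p\setminus\p^2$ defines a smooth divisor near this center, whence $v(h)\leq A_{\PP^{d-c}\times Y}(v)$. It follows that $\zeta_0$ is nilpotent on $\p/\p^2$. Therefore, on a neighborhood of $y$, we have $\zeta_0(\OO_Y)\subset\mathscr I$ and $\zeta_0^k(\OO_Y)\subset\mathscr I^2$ for large $k$, where $\mathscr I$ is the ideal of $\overline{\{y\}}$. So the general closed points of $\overline{\{y\}}$ are nilpotent, a contradiction.
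\end{proof}

\section{Toroidal models of a $G$-variety}

\subsection{Integrating vector fields}

The following criterion goes back to Luna and Vust \cite[\S1]{LV}, see also \cite[\S12]{Ti}. We recall the argument.

\begin{lemma}\label{l:LV}
\begin{enumerate}
\item[(i)] Let $U$ be a smooth variety with function field $K$ on which the vector fields of $\g$ are regular. Then $U$ is an open subset, meeting every orbit, of a smooth $G$-model $G\cdot U$ of $X$.
\item[(ii)] Suppose that two smooth $G$-varieties share an open subset $U$ which meets all their orbits, and that $\g$ acts on $U$ by the same vector fields. Then the identity of $U$ extends to a $G$-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\alpha:G\times U\dashrightarrow U$ be the rational action and $f\in\OO_{U,x}$. The Taylor coefficients of $\alpha^*f$ along $\{e\}\times U$ are combinations of iterated derivatives of $f$ by $\g$, so they lie in $\OO_{U,x}$. Thus the rational function $\alpha^*f$ belongs to the completion of $\OO_{G\times U,(e,x)}$ along $\{e\}\times U$. By faithful flatness it belongs to the local ring itself. So $\alpha$ is defined along $\{e\}\times U$.

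Let $G\cdot U$ be the union of the translates $gU$ in the scheme of localities of $K$. By translation, $G$ acts on it by a morphism. It is of finite type, being the image of $G\times U$. It is separated, because any two of its closed points lie in a common translate of $U$.

(ii) The two rational actions on $U$ have the same Taylor expansion, so they coincide. The birational map is then equivariant. Its domain of definition is $G$-stable and contains $U$, and the same holds for its inverse.
\end{proof}

\subsection{The model of a fan}

By a \emph{fan in $\V$} we mean a finite fan $\Sigma$ each of whose cones lies in some $\V_J$ and is generated by part of a basis of $N\oplus\ZZ^J$. We identify rays with their primitive generators.

Cover $Y$ by open subsets $Y'$ with the following property: if $I$ indexes the components of $D$ meeting $Y'$, their equations define a smooth morphism $x:Y'\to\AA^I$. Let $S_I$ be the toric variety, with torus $T\times(\CC^*)^I$, defined by the cones of $\Sigma$ contained in $N_\QQ\times\QQ^I$. It maps to $\AA^I$. Changing the $x_j$ by units amounts to acting by the torus. Hence the varieties $Y'\times_{\AA^I}S_I$ glue to a smooth separated scheme $Z_\Sigma$ over $Y$. It lies over some $Y_k'$, so it is a variety.

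Put $U_\Sigma=P_u\times Z_\Sigma$. This variety contains $X^\circ$ as the complement of an snc divisor whose strata are indexed by the cones of $\Sigma$. The stratum of $\tau$ lies over $D_J^\circ$, where $J=\supp\ell$ for $(\nu,\ell)$ in the relative interior of $\tau$.

\begin{proposition}\label{p:model}
The variety $U_\Sigma$ is an open subset of a smooth $G$-model $X_\Sigma=G\cdot U_\Sigma$. The complement of $G\cdot X^\circ$ in $X_\Sigma$ is a $G$-stable snc divisor $\sum_\rho E_\rho$, indexed by the rays of $\Sigma$, with strata $E_\tau^\circ$ for $\tau\in\Sigma$. Each component $E$ of $E_\rho$ satisfies $\trop(\ord_E)=\rho$. An invariant valuation $v$ lying over $Y$ with $\trop v\in|\Sigma|$ has a center on $X_\Sigma$.
\end{proposition}

\begin{proof}
Over $Y'$, a term $t$ has the form $u^a\chi^mx^b\delta$, where $\delta$ is a unit times $\partial/\partial u_i$, $\chi_i\partial/\partial\chi_i$ or $\zeta_0$. These three fields are regular and logarithmic on $U_\Sigma$, since they multiply each toric monomial by a regular function. The monomial $\chi^mx^b$ is regular, since its exponent is $\lambda_t$, which is non-negative on $|\Sigma|$. So $\g$ acts on $U_\Sigma$ by regular vector fields tangent to the boundary.

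Lemma~\ref{l:LV} yields $X_\Sigma$. The closures $E_\rho$ of the boundary divisors are $G$-stable because $G$ is connected. As $U_\Sigma$ meets every orbit, the assertions on them can be checked on $U_\Sigma$, where they come from toric geometry. For the last assertion, choose $Y'$ affine containing the center of $v$, and a cone $\tau$ of $S_I$ containing $\trop v$. Then $v$ is non-negative on $\CC[Y']$, on the $u_i$ and on the monomials of $\tau^\vee$. These generate the algebra of an affine open subset of $U_\Sigma$.
\end{proof}

\subsection{The varieties $X_\xi$}

Let $\Gamma_J\to D_J^\circ$ be the product of the normal bundles of the $D_j$, $j\in J$, each with its zero section removed. Thus $\Gamma_\emptyset=\Gamma$ and $[\Gamma_J]=[D_J^\circ](\LL-1)^{|J|}$. The $x_j$ give fibre coordinates on $\Gamma_J$.

A unit $f=x^bf_0$ of $\Gamma$ has an initial form $\ini_Jf=x^b\,f_0|_{D_J^\circ}$, which is a unit of $\Gamma_J$. A logarithmic field $\zeta_0$ has a linearization on $\Gamma_J$: it acts by restriction on the functions of $D_J^\circ$ and multiplies $x_j$ by $(\zeta_0x_j/x_j)|_{D_J^\circ}$. For $\zeta=x^b\zeta_0$, let $\ini_J\zeta$ be $x^b$ times this linearization. These initial forms do not depend on the equations $x_j$.

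Let $\xi=(\nu,\ell)\in\V$ and $J=\supp\ell$. We define a vector field $\eta_\xi$ on $P_u\times T\times\Gamma_J$ as follows. In \eqref{e:terms}, delete the terms with $\lambda_t(\xi)>0$, and replace the remaining coefficients by their initial forms.

\begin{propdef}\label{pd:coef}
There is a unique smooth $G$-variety $X_\xi$, possibly disconnected, which contains $P_u\times T\times\Gamma_J$ as an open subset meeting every orbit, and on which $\eta$ acts by $\eta_\xi$. It depends only on the smallest face of $\V$ containing $\xi$. If $\xi$ lies in the relative interior of a cone $\tau$ of a fan $\Sigma$ in $\V$, then
\begin{equation}\label{e:coef}
[X_\xi]=[E_\tau^\circ]\,(\LL-1)^{\dim\tau}.
\end{equation}
\end{propdef}

\begin{proof}
Uniqueness is Lemma~\ref{l:LV}(ii), applied to each component. The set $J$ and the fields $\eta_\xi$ are constant on the relative interior of a face.

For existence, choose $\Sigma$ and $\tau$ as in the statement, for instance $\tau=\QQ_{\geq0}\xi$. Let $X_\xi\to E_\tau^\circ$ be the product of the normal bundles of the $E_\rho$ for the rays $\rho$ of $\tau$, with zero sections removed. The group $G$ acts on it, and \eqref{e:coef} holds. In a smooth toric variety, the analogous bundle over an orbit is canonically the open torus. By smooth base change, the part of $X_\xi$ over $U_\Sigma$ is therefore $P_u\times T\times\Gamma_J$. This part meets every orbit.

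The action of $\eta$ on $X_\xi$ is the linearization of $\eta$ along $E_\tau^\circ$. Consider a term $t=u^a\chi^mx^b\delta$ as above. If $\lambda_t(\xi)>0$, the monomial $\chi^mx^b$ vanishes on the stratum, and since $\delta$ is logarithmic the linearization of $t$ is zero. If $\lambda_t(\xi)=0$, then $\lambda_t$ vanishes on $\tau$. The monomial restricts to the same monomial on the stratum, and the linearization of $t$ is its initial form. So $\eta$ acts by $\eta_\xi$.
\end{proof}

For spherical homogeneous spaces, this normal bundle construction is due to Brion \cite{Br}. In the interior of the cones, the coefficient is always the one that occurs in the horospherical case.

\begin{proposition}\label{p:interior}
If $\xi$ lies in the interior of $\V_J$ in $N_\QQ\times\QQ^J$, then $[X_\xi]=[G/P]\,(\LL-1)^r\,[\Gamma_J]$.
\end{proposition}

\begin{proof}
We may move $\xi$ into the interior of a regular cone $\tau\subset\V_J$ of dimension $r+|J|$. Let $\Sigma$ be the fan of its faces. Then $E_\tau^\circ\cap U_\Sigma=P_u\times D_J^\circ$, and $L$ fixes each point $z\in\{e\}\times D_J^\circ$. The weights of a maximal torus of $L$ on the tangent space of $E_\tau^\circ$ at $z$ are zero or roots of $P_u$. So the unipotent radical of the opposite parabolic subgroup $P^-$ fixes $z$ too. The resulting map $G/P^-\times D_J^\circ\to E_\tau^\circ$ is an isomorphism by Lemma~\ref{l:LV}(ii). We conclude by \eqref{e:coef}.
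\end{proof}

\section{Computing the stringy motivic volume}

From now on $X$ is log terminal.

\subsection{Canonical class and support function}

Choose a nonzero rational $c$-form $\theta$ on $\Gamma$, and let $K_X$ be the divisor of
\[
\Omega=\bigwedge_idu_i\wedge\bigwedge_i\frac{d\chi_i}{\chi_i}\wedge\theta .
\]
Choose $n\geq1$ and a finite affine open cover $(X^i)$ of $X$ such that $nK_X$ has an equation $h_i\in K^*$ on $X^i$. Choose finitely many nonzero generators $\varphi_{i,e}$ of $\CC[X^i]$. Write each $h_i$ and each $\varphi_{i,e}$ as a quotient of two sums $\sum u^a\chi^mf_{a,m}$, with coefficients $f_{a,m}\in\CC(\Gamma)$.

\begin{definition}\label{d:special}
We say that $\Gamma$ \emph{contains no special point} if, for some such choice, the form $\theta$, the nonzero $f_{a,m}$ and the coefficients of the terms are all regular and nowhere zero on $\Gamma$.
\end{definition}

This holds after shrinking $\Gamma$, and it persists under further shrinking. We assume it, and fix an adapted model $Y$. For one of the chosen numerators or denominators $p$, put
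\[
p^\flat(\nu,\ell)=\min_{f_{a,m}\neq0}\Big(\langle m,\nu\rangle+\sum_j\ell_j\ord_jf_{a,m}\Big),
\]
and put $(p/q)^\flat=p^\flat-q^\flat$. By Lemma~\ref{l:gauss}, every invariant valuation $v$ lying over $Y$ satisfies
\begin{equation}\label{e:flat}
v(\varphi_{i,e})=\varphi_{i,e}^\flat(\trop v),\qquad v(h_i)=h_i^\flat(\trop v).
\end{equation}
Let $|X|^i=\{\xi\in\V\mid\varphi^\flat_{i,e}(\xi)\geq0\text{ for all }e\}$ and $|X|=\bigcup_i|X|^i$. By \eqref{e:flat} and Lemma~\ref{l:trop}, such a valuation has a center on $X^i$ if and only if $\trop v\in|X|^i$.

\begin{propdef}\label{pd:omega}
The formula
\[
\omega_X(\nu,\ell)=\frac1n\,h_i^\flat(\nu,\ell)-\sum_j\ell_j\,(1+\ord_{D_j}\theta),\qquad(\nu,\ell)\in|X|^i,
\]
defines a piecewise linear function on $|X|$. If $\rho\in|X|$ is a primitive lattice point and $E$ is a component of $E_\rho$, then $\omega_X(\rho)=-A_X(\ord_E)$. In particular $\omega_X$ is negative outside the origin.
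\end{propdef}

\begin{proof}
Put $\beta_j=1+\ord_{D_j}\theta$. Locally on $U_\Sigma$, the form $\Omega$ is $x^\beta$ times a generator of the sheaf of logarithmic $d$-forms. So $1+\ord_E\Omega=\sum_j\beta_j\ell_j$ for $\rho=(\nu,\ell)$. If $\rho\in|X|^i$, then $\ord_E$ has a center on $X^i$, and
\[
A_X(\ord_E)=1+\ord_E\Omega-\tfrac1n\ord_Eh_i .
\]
By \eqref{e:flat}, this is the opposite of the proposed value. Hence that value does not depend on $i$.
\end{proof}

\subsection{Desingularization}

Let $|X|_k$ be the set of $(\nu,\ell)\in|X|$ with $\supp\ell\subset\J_k$. It is a finite union of rational polyhedral cones. By subdividing, we obtain a fan $\Sigma_k$ in $\V$ with support $|X|_k$, such that each cone lies in some $|X|^i$ and all the functions $p^\flat$ are linear on each cone. Then $\omega_X$ is linear on each cone too.

\begin{proposition}\label{p:morphism}
The identity of $X^\circ$ extends to a $G$-morphism $X_{\Sigma_k}\to X$, and
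\[
K_{X_{\Sigma_k}/X}=\sum_\rho(-\omega_X(\rho)-1)\,E_\rho .
\]
\end{proposition}

\begin{proof}
The domain of definition of $X_{\Sigma_k}\dashrightarrow X$ is $G$-stable. So it suffices to show that it meets every $P$-orbit $O$ of $U_{\Sigma_k}$. Such an orbit is the product of $P_u$ and a $T$-orbit. It lies above a point $y\in Y$, in the stratum of a cone $\tau\subset|X|^i$.

Let $\varphi_{i,e}=p/q$. Near $y$, each summand of $p$ or $q$ is the product of $u^a$, a monomial $\chi^mx^b$ and a unit of $\OO_{Y,y}$. Since $q^\flat$ is linear on $\tau$, it agrees on $\tau$ with the exponent of one of the monomials $\mu$ of $q$. As $p^\flat\geq q^\flat$ on $\tau$, both $p/\mu$ and $q/\mu$ are regular along $O$. The restriction of $q/\mu$ to $O$ is a non-empty sum of products of some $u^a$ with a nonzero $T$-eigenfunction, and the pairs ($a$, weight) are distinct. Hence it is nonzero. So all the $\varphi_{i,e}$ are regular at a general point of $O$, as required.

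The morphism is an open immersion on $G\cdot X^\circ$. Its relative canonical divisor is thus supported on the $E_\rho$, and Proposition-Definition~\ref{pd:omega} gives the multiplicities.
\end{proof}

This morphism need not be proper. The next lemma controls the valuations that it misses.

\begin{lemma}\label{l:error}
There is $C>0$, independent of $k$, with the following property. Let $v$ be a divisorial valuation with a center on $X$, whose restriction to $\CC(\Gamma)$ has no center on $Y_k'$. Then $A_X(v)\geq k/C$. This applies to every invariant valuation which has a center on $X$ but none on $X_{\Sigma_k}$.
\end{lemma}

\begin{proof}
For each $i\leq k$, the center of $v$ on $Y_i$ lies in $\Nil(Y_i)$. The preimage of $\Nil(Y_i)$ in $Y_{i+1}$ is an exceptional divisor, so it lies in the support of the effective divisor $K_{Y_{i+1}/Y_i}$. Hence $v(K_{Y_k/Y_0})\geq k$, and
\[
A_{\PP^{d-c}\times Y_0}(v)=A_{\PP^{d-c}\times Y_k}(v)+v(K_{Y_k/Y_0})\geq k .
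\]
Now apply Lemma~\ref{l:compare} with $X_1=\PP^{d-c}\times Y_0$.

Finally, let $v$ be an invariant valuation with a center on $X$ whose restriction has a center on $Y_k'$. Then $\trop v\in|X|_k$, so $v$ has a center on $X_{\Sigma_k}$ by Proposition~\ref{p:model}.
\end{proof}

\subsection{Stringy invariants}

\paragraph{The stringy motivic volume.} We can now prove the main formula.

\begin{theorem}\label{t:volume}
The series $\sum_{\xi\in|X|\cap\N}[X_\xi]\,\LL^{\omega_X(\xi)}$ converges to $\E(X)$.
\end{theorem}

\begin{proof}
All the $X_\xi$ have dimension $d$. A lattice point $\xi\in|X|\setminus|X|_k$ has $\ell_j>0$ for some $j\notin\J_k$. So $\omega_X(\xi)\leq-k/C$, by Proposition-Definition~\ref{pd:omega} and Lemma~\ref{l:error}. On $|X|_k$, the function $\omega_X$ is linear on finitely many cones and negative on their rays. Hence only finitely many lattice points have $\omega_X$ above a given bound, and the series converges.

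Let $S_k$ be the partial sum over $|X|_k$. Summing geometric series over the relative interiors of the cones, and using \eqref{e:coef} and Proposition~\ref{p:morphism}, we get
\begin{equation}\label{e:Sk}
S_k=\sum_{\tau\in\Sigma_k}[E_\tau^\circ]\prod_{\rho\in\tau(1)}\frac{\LL-1}{\LL^{-\omega_X(\rho)}-1}=\mathcal E(X_{\Sigma_k},K_{X_{\Sigma_k}/X}),
\end{equation}
where $\tau(1)$ is the set of rays of $\tau$.

Let $\widehat X$ be an equivariant completion of $X_{\Sigma_k}$ \cite{Su}. Let $\overline X$ be an equivariant resolution of the closure, in $\widehat X\times X$, of the graph of $X_{\Sigma_k}\to X$. Let $R\subset\overline X$ be the preimage of $\widehat X\setminus X_{\Sigma_k}$. We choose the resolution so that $R$ is a divisor which, together with the exceptional loci and the preimages of the $E_\rho$, forms an snc divisor.

The morphism $\overline X\to X$ is proper and birational, so $\E(X)$ is the sum \eqref{e:batyrev} over the strata of this divisor. The morphism $\overline X\setminus R\to X_{\Sigma_k}$ is also proper and birational. By the change of variables formula and \eqref{e:Sk}, the strata outside $R$ contribute exactly $S_k$. Each component of $R$ is $G$-stable and has no center on $X_{\Sigma_k}$, so its log discrepancy over $X$ is at least $k/C$ by Lemma~\ref{l:error}. Therefore $\E(X)-S_k$ has dimension at most $d-k/C$. Let $k$ tend to infinity.
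\end{proof}

Together with Proposition~\ref{p:finite} and Proposition-Definition~\ref{pd:coef}, this proves Theorem~\ref{t:main} except for the formula in (ii), which is part of Theorem~\ref{t:spherical}.

\paragraph{Rational form and Euler characteristic.} For a face $\sigma$ of $\V$, let $e_\sigma$ be the Euler characteristic of $E_\tau^\circ$, where $\tau\subset\sigma$ is a regular cone with $\dim\tau=\dim\sigma$. By \eqref{e:coef}, it does not depend on $\tau$. Let $\Vol_\sigma$ be the volume on the span of $\sigma$ for which a unimodular simplex has volume one.

\begin{corollary}\label{c:rational}
Assume that $Y$ is projective. Subdivide $|X|$ into a finite fan of strongly convex rational cones, not necessarily regular, each of which lies in some $\V_J$ and on which $\omega_X$ is linear. Then the product of $\E(X)$ with the factors $1-\LL^{\omega_X(\rho)}$, for the rays $\rho$ of this fan, is a $\ZZ[\LL^{\pm1/n}]$-linear combination of the finitely many classes $[X_\xi]$. Moreover
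\[
e_{st}(X)=\sum_\sigma e_\sigma\,\Vol_\sigma\{\xi\in\sigma\cap|X|\mid\omega_X(\xi)\geq-1\},
\]
where $\sigma$ runs over the faces of $\V$.
\end{corollary}

\begin{proof}
The class $[X_\xi]$ is constant on the relative interior of each cone. The generating series of the lattice points of this relative interior is rational, with one factor in the denominator for each ray. This gives the first assertion.

For the second, $\E(X)=S_k$ for large $k$. Let $\sigma$ be the smallest face containing $\tau\in\Sigma_k$. By \eqref{e:coef}, the Euler characteristic of $E_\tau^\circ$ is $e_\sigma$ if $\dim\tau=\dim\sigma$, and zero otherwise. In the first case, $\prod_{\rho\in\tau(1)}(-\omega_X(\rho))^{-1}$ is the volume of $\{\xi\in\tau\mid\omega_X(\xi)\geq-1\}$. We conclude by \eqref{e:Sk}.
\end{proof}

\section{Spherical orbits and complexity one}

\subsection{Varieties with spherical orbits}

For a spherical homogeneous space $G/H$, the variety $\Gamma$ is a point. By Lemma~\ref{l:trop} and Proposition~\ref{p:model}, $\V$ is the usual valuation cone $\V(G/H)\subset N_\QQ$. For $\nu\neq0$, the variety $X_\nu$ is the open orbit in the normal bundle of the boundary of an elementary embedding. This is the definition of the satellite $G/H_\nu$ in \cite[\S1.2]{BM2}, and $H_0=H$.

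Suppose now that the general orbits of $X$ are spherical. Generically, $X$ is then an \'etale locally trivial $G/H$-bundle over its rational quotient, by \cite[Theorem 3.1]{AB} and \cite[Theorem 2.13]{CKPR}. We refer to \cite{La} for the classification of these varieties. The group of $G$-automorphisms of $G/H$ is diagonalizable, so by Hilbert's Theorem 90 the structure group reduces generically to a finite subgroup $F$. Thus $X$ is birational to $(\Gamma'\times G/H)/F$ for an $F$-torsor $\Gamma'\to\Gamma$.

Define a product chart $P_u\times T$ of $G/H$ by a section $s$ which is semi-invariant under $F$, for instance a product of $F$-translates. Then $F$ preserves the projection to $P_u$ and commutes with $P$, so it acts by translations of $T$. By Hilbert's Theorem 90 again, after shrinking $\Gamma$ there is an $F$-equivariant map $\gamma':\Gamma'\to T$. It induces a map $\gamma:\Gamma\to T/F$. The formula $(u,z,y')\mapsto(u,z\gamma'(y')^{-1},Fy')$ gives an isomorphism
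\begin{equation}\label{e:twist}
(P_u\times T\times\Gamma')/F\simeq P_u\times T\times\Gamma .
\end{equation}
For small $\Gamma$ this is a product chart of $X$, since the functions $gs/s$ descend to $X$. We use this chart.

Define $\epsilon_j\in N_\QQ$ by $\langle m,\epsilon_j\rangle=\ord_j\gamma^*\chi^m$ for the characters $m$ of $T/F$. The units $\ini_J\gamma^*\chi^m$ define a map $\Gamma_J\to T/F$. Let $\Gamma_J'\to\Gamma_J$ be the pull-back of the $F$-torsor $T\to T/F$.

\begin{theorem}\label{t:spherical}
For $\xi=(\nu,\ell)\in\N_\QQ$, put $J=\supp\ell$ and $\bar\nu=\nu+\sum_j\ell_j\epsilon_j$. Then $\xi\in\V$ if and only if $\bar\nu\in\V(G/H)$, and in that case
\[
X_\xi\simeq(\Gamma_J'\times G/H_{\bar\nu})/F .
\]
Its class is a $\ZZ[\LL]$-linear combination of the classes $[\Gamma_J'/F']$, for subgroups $F'\subset F$. If $X$ is birational to $\Gamma\times G/H$, we can take $F$ and $\gamma$ trivial, and then $[X_\xi]=[G/H_\nu]\,[\Gamma_J]$.
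\end{theorem}

\begin{proof}
The terms of $G/H$ have constant coefficients. They are $F$-invariant, so their weights $m$ are characters of $T/F$. Under \eqref{e:twist}, a term of weight $m$ is multiplied by $\gamma^*\chi^m$. Hence $\lambda_t(\xi)=\langle m,\bar\nu\rangle$, which describes $\V$.

It also follows that $\eta_\xi$ is obtained from the field $\eta_{\bar\nu}$ of $G/H_{\bar\nu}$ by multiplying each term by $\ini_J\gamma^*\chi^m$. The translations by $F$ preserve the fields $\eta_{\bar\nu}$, so they extend to $G/H_{\bar\nu}$ by Lemma~\ref{l:LV}(ii). The analogue of \eqref{e:twist} for $\Gamma_J'$ now shows that $(\Gamma_J'\times G/H_{\bar\nu})/F$ has the properties which characterize $X_\xi$.

To compute the class, take a smooth projective toroidal completion of $G/H_{\bar\nu}$. The group $F$ acts on it and preserves each orbit closure $Z$. A general one-parameter subgroup $\mu$ of $G$ has a finite fixed set $Z^\mu$, and $F$ permutes the Bia\l ynicki-Birula cells of $Z$ \cite{BB}. The cell of $x\in Z^\mu$ is equivariantly isomorphic to a representation of the stabilizer $F_x$, of some dimension $d_Z(x)$. Its twist by $\Gamma_J'$ is a vector bundle over $\Gamma_J'/F_x$. Inclusion and exclusion gives
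\[
[X_\xi]=\sum_Z(-1)^{\operatorname{codim}Z}\sum_{x\in Z^\mu/F}[\Gamma_J'/F_x]\,\LL^{d_Z(x)}.\qedhere
\]
\end{proof}

In particular, the class of a spherical homogeneous space is a polynomial in $\LL$. It is therefore determined by its virtual Poincar\'e polynomial, which Brion and Peyre compute from the Weyl groups of $G$ and of the stabilizer \cite[Theorem 1]{BP}.

A horospherical variety of any complexity is birational to a product $\Gamma\times G/H$ \cite[Proposition 7.7]{Ti}, with $\V(G/H)=N_\QQ$. So $H_\nu=H$ for all $\nu$, and
\[
\E(X)=[G/H]\sum_{(\nu,\ell)\in|X|\cap\N}[\Gamma_{\supp\ell}]\,\LL^{\omega_X(\nu,\ell)} .
\]
For a curve we have $\Gamma_\emptyset=\Gamma$ and $\Gamma_{\{y\}}=\CC^*$, and we recover \eqref{e:LPR}.

\subsection{Varieties of complexity one}

Let $c=1$, with no assumption on the orbits. Then $Y$ is the smooth completion of $\Gamma$. If $\ell\neq0$, the group $\CC^*$ acts on $X_\xi$ by scaling the normal bundle of the divisor of the ray through $\xi$, and $B\times\CC^*$ is transitive on $P_u\times T\times\CC^*$. So $X_\xi$ is a spherical homogeneous space under $G\times\CC^*$, and its class is a polynomial in $\LL$. We end with two examples for $G=\mathrm{SL}_2$, neither of them horospherical.

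\begin{example}
Let $X=\{z^2-xy=w^b\}\subset\AA^4$ with $b\geq1$, where $G$ acts on the binary quadratic form with coefficients $x,z,y$. The general orbits are smooth affine quadrics. Take $u=z/x$, $\chi=x$, and $\Gamma=\CC^*$ with coordinate $w$. The negative root vector acts by
\[
-u^2\partial_u+2u\,\chi\partial_\chi-\chi^{-2}w^b\,\partial_u .
\]
So the cone of $\V$ at $w=0$ is given by $2\nu\leq b\ell$. From $y=u^2\chi-\chi^{-1}w^b$ we get $|X|=\{0\leq2\nu\leq b\ell\}$, with no contribution from $w=\infty$. The form $du\wedge d\chi\wedge dw$ generates the canonical sheaf, so $\omega_X=-\nu-\ell$.

On the wall $2\nu=b\ell$ no term is deleted, and $X_\xi\simeq X\cap\{w\neq0\}$ has class $\LL(\LL-1)(\LL-1+\gcd(2,b))$. Proposition~\ref{p:interior} gives the other coefficients:
\[
\E(X)=\LL(\LL-1)(\LL-1+\gcd(2,b))\sum_{0\leq2\nu=b\ell}\LL^{-\nu-\ell}+(\LL^2-1)(\LL-1)\sum_{0\leq2\nu<b\ell}\LL^{-\nu-\ell}.
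\]
For $b=1$ this is $\LL^3=[X]$. For $b=2$ it is $\LL^3+\LL^2$, the class of a small resolution.
\end{example}

\begin{example}
Let $X$ be a log terminal embedding of $\mathrm{SL}_2=\{g_{11}g_{22}-g_{12}g_{21}=1\}$, with $G$ acting on the left. Take $u=g_{12}/g_{22}$, $\chi=g_{22}$, and the coordinate $y=g_{21}/g_{22}$ on $\Gamma\subset\AA^1$. The negative root vector acts by
\[
-u^2\partial_u+u\,\chi\partial_\chi+\chi^{-2}\partial_y .
\]
So $\V$ is given by $2\nu+\ell\leq0$ at the points of $\AA^1\setminus\Gamma$, and by $2\nu-\ell\leq0$ at infinity. On the walls $2\nu\pm\ell=0$, we have $X_\xi\simeq\mathrm{SL}_2$. Off these walls, $[X_\xi]$ is $(\LL^2-1)[\Gamma]$ if $\ell=0$, and $(\LL^2-1)(\LL-1)$ if $\ell>0$. This determines all the coefficients for every such $X$.

As a check, let $X$ be the closure of $\mathrm{SL}_2$ in $\PP^4$, a smooth quadric. Then $\Gamma=\AA^1$, $|X|=\V$ and $\omega_X=\nu-2\ell$. Formula \eqref{e:main} reads
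\[
\frac{\LL^3-\LL}{1-\LL^{-3}}+(\LL^2+\LL)+\frac{\LL^4-1}{\LL^3-1}=\LL^3+\LL^2+\LL+1,
\]
which is indeed $[X]$.
\end{example}

\begin{thebibliography}{CKPR}
\small
\bibitem[ADK]{ADK} D. Abramovich, J. Denef, K. Karu, \emph{Weak toroidalization over non-closed fields}, Manuscripta Math. 142 (2013).
\bibitem[AB]{AB} V. Alexeev, M. Brion, \emph{Moduli of affine schemes with reductive group action}, J. Algebraic Geom. 14 (2005).
\bibitem[Ba]{Ba} V. Batyrev, \emph{Stringy Hodge numbers of varieties with Gorenstein canonical singularities}, Integrable systems and algebraic geometry, World Scientific, 1998.
\bibitem[BM1]{BM1} V. Batyrev, A. Moreau, \emph{The arc space of horospherical varieties and motivic integration}, Compos. Math. 149 (2013).
\bibitem[BM2]{BM2} V. Batyrev, A. Moreau, \emph{Satellites of spherical subgroups}, arXiv:1610.07377.
\bibitem[BB]{BB} A. Bia\l ynicki-Birula, \emph{Some theorems on actions of algebraic groups}, Ann. of Math. 98 (1973).
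\bibitem[Br]{Br} M. Brion, \emph{Vers une g\'en\'eralisation des espaces sym\'etriques}, J. Algebra 134 (1990).
\bibitem[BP]{BP} M. Brion, E. Peyre, \emph{The virtual Poincar\'e polynomials of homogeneous spaces}, Compos. Math. 134 (2002).
\bibitem[CCD]{CCD} F. Cano, D. Cerveau, J. D\'eserti, \emph{Th\'eorie \'el\'ementaire des feuilletages holomorphes singuliers}, Belin, 2013.
\bibitem[CKPR]{CKPR} J.-L. Colliot-Th\'el\`ene, B. Kunyavski\u\i, V. Popov, Z. Reichstein, \emph{Is the function field of a reductive Lie algebra purely transcendental over the field of invariants for the adjoint action?}, Compos. Math. 147 (2011).
\bibitem[DL]{DL} J. Denef, F. Loeser, \emph{Germs of arcs on singular algebraic varieties and motivic integration}, Invent. Math. 135 (1999).
\bibitem[KKMS]{KKMS} G. Kempf, F. Knudsen, D. Mumford, B. Saint-Donat, \emph{Toroidal embeddings I}, Lecture Notes in Math. 339, Springer, 1973.
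\bibitem[Kn1]{Kn1} F. Knop, \emph{\"Uber Bewertungen, welche unter einer reduktiven Gruppe invariant sind}, Math. Ann. 295 (1993).
\bibitem[Kn2]{Kn2} F. Knop, \emph{The asymptotic behavior of invariant collective motion}, Invent. Math. 116 (1994).
\bibitem[La]{La} K. Langlois, \emph{On the classification of normal $G$-varieties with spherical orbits}, arXiv:1610.02837.
\bibitem[LPR]{LPR} K. Langlois, C. Pech, M. Raibaut, \emph{Stringy invariants for horospherical varieties of complexity one}, arXiv:1511.03852.
\bibitem[LS]{LS} A. Liendo, H. S\"u\ss, \emph{Normal singularities with torus actions}, Tohoku Math. J. 65 (2013).
\bibitem[LV]{LV} D. Luna, Th. Vust, \emph{Plongements d'espaces homog\`enes}, Comment. Math. Helv. 58 (1983).
\bibitem[MP]{MP} M. McQuillan, D. Panazzolo, \emph{Almost \'etale resolution of foliations}, J. Differential Geom. 95 (2013).
\bibitem[Se]{Se} A. Seidenberg, \emph{Reduction of singularities of the differential equation $A\,dy=B\,dx$}, Amer. J. Math. 90 (1968).
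\bibitem[Su]{Su} H. Sumihiro, \emph{Equivariant completion}, J. Math. Kyoto Univ. 14 (1974).
\bibitem[Ti]{Ti} D. Timashev, \emph{Homogeneous spaces and equivariant embeddings}, Encyclopaedia Math. Sci. 138, Springer, 2011.
\end{thebibliography}

\end{document}
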